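\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}

\title{Classification of Commuting Difference Operators in Several Discrete Variables and Symmetric Powers of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify elliptic commutative rings of difference operators in any number of discrete variables, with scalar or matrix coefficients, by algebro-geometric data. For scalar rings of one-point type which contain elliptic systems of coprime orders, we prove that the spectral variety is birational to a product of symmetric powers of curves. Among abelian varieties this singles out the products of Jacobians. If the spectral variety of such a ring is non-singular, it is a symmetric power of a single curve.
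\end{abstract}

\section{Introduction}

In this paper we extend the Krichever--Mumford classification of commuting difference operators to several discrete variables. We then use it to find the spectral varieties of scalar operators.

We start from the case of one variable. Krichever \cite{Kr} and Mumford \cite{Mum} described commuting difference operators of coprime orders by a curve with two marked points and a sheaf of rank one. Krichever and Novikov \cite{KrN} treated other numbers of marked points and higher rank. For operators
$$
 L=\sum_{m=0}^{l}c_m(n)T^m
$$
Mauleshova and Mironov \cite{MM} found that the second marked point may be replaced by an arbitrary sequence $q_k$. The common eigenfunction $\psi(n,Q)$ then has a pole of order $n$ at the first point and zeros at $q_0,\dots,q_{n-1}$. These are the one-point operators of rank one.

In several variables, Mironov and Nakayashiki \cite{MN} discretized the Baker--Akhiezer modules of \cite{N1}. From a principally polarized abelian variety of dimension $d$ with non-singular theta divisor they obtained commuting $d!\times d!$ matrix operators, polynomial in the shifts $T_1,\dots,T_d$. They point out that a classification theorem is missing. The closest results known to us are those of Zheglov and his coauthors \cite{Zh1,KOZ,KZ,KuZ,Zh2}, which concern scalar operators in a completion of the ring of differential operators. The completion contains difference operators, but these results do not say which spectral data produce them.

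Two questions remain. Which data correspond to commuting partial difference operators? When can matrix coefficients be avoided? We study them for the class of operators used in \cite{MN}, so negative powers of the shifts do not appear.

Theorem \ref{th-1} answers the first question for all elliptic rings without zero divisors. Ellipticity is the analogue of a non-vanishing leading coefficient. The number of variables, the matrix size, the rank and the singularities are arbitrary. For rings of rank one with elliptic systems of coprime orders and a non-singular spectral variety $X$, Theorem \ref{th-2} reduces the data to an ample divisor, a line bundle and $d$ sequences of divisors. The $i$-th sequence depends on $n_i$ only, and the sequences are subject to open conditions only.

The answer to the second question is our main result. Consider scalar rings with elliptic systems of coprime orders, in which no non-zero operator has zero coefficient at $T^0$. By Theorem \ref{th-3} their spectral varieties are, birationally, exactly the products
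$$
 C_1^{(d_1)}\times\dots\times C_r^{(d_r)}
$$
of symmetric powers of curves. Thus an abelian variety occurs if and only if it is a product of Jacobians. By Theorem \ref{th-4} a non-singular spectral variety is isomorphic to $C^{(d)}$. If $C$ has genus at least two, and is not hyperelliptic when $d=2$, there are exactly two families of such rings, and both are given by theta functions.

The proof of Theorem \ref{th-3} rests on a generalization of the Castelnuovo--Humbert theorem on involutions (see \cite{CC}) from one family of divisors to $d$ different families. Related characterizations of symmetric powers are found in \cite{CCM,MPP,Sa}, and a toric analogue in \cite{EG}. The Cohen--Macaulay property, which is central in Theorem \ref{th-1}, was proved in \cite{KZ} for rank one rings of differential operators in two variables.

Section 2 contains the definitions and the statements of the theorems, and section 3 contains the proofs. Section 4 is devoted to examples, one of which shows that the condition on the coefficient at $T^0$ cannot be dropped.

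\section{Spectral data and main theorems}

For $n,m\in\Z^d$ we put $|n|=n_1+\dots+n_d$, and we write $m\ge n$ if $m_i\ge n_i$ for all $i$. For $a\le 0$ the symbol $\sum_{k=0}^{a-1}$ means $-\sum_{k=a}^{-1}$, and similarly for products. All rings contain $\C$, and $\equiv$ denotes numerical equivalence.

\subsection{Elliptic rings}

Let ${\cal T}_d$ be the ring of finite sums $\sum_{m\ge0}c_m(n)T^m$, where the $c_m$ are arbitrary complex functions on $\Z^d$. Fix integers $w_1,\dots,w_N$ and put $w(z)=\sum_a z^{w_a}$. In the scalar case $N=1$ we take $w_1=0$. An operator $L\in{\rm Mat}(N,{\cal T}_d)$ has {\it order} $\le l$ if each entry $L_{ab}$ has degree $\le l+w_a-w_b$ in $T$. Two rings are {\it gauge equivalent} if they are conjugate by an operator $G$ such that $G$ and $G^{-1}$ have order $\le0$.

Operators $L_1,\dots,L_s$ of orders $\le l_1,\dots,\le l_s$, with $l_j\ge1$, form an {\it elliptic system} if, for all large $k$, every operator of order $\le k$ can be written as
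$$
 Q_0+\sum_jQ_jL_j,\qquad {\rm ord}\,Q_0\le k-1,\quad {\rm ord}\,Q_j\le k-l_j.
$$
For one scalar operator in one variable this says that the leading coefficient vanishes nowhere. For scalar operators with constant coefficients it says that the principal symbols have no common non-trivial zero. A commutative ring is {\it elliptic} if it contains an elliptic system.

Let $V$ be the span of the functionals $\epsilon_{m,a}:\psi\mapsto\psi_a(m)$. Operators act on $V$ from the right. Let $V(n,k)$ be the span of the $\epsilon_{m,a}$ with $m\ge n$ and $|m|+w_a\le k$. For a commutative ring $A$, let $A_l$ be the space of its elements of order $\le l$, and put
\begin{equation}\label{rees}
 R=\bigoplus_lA_lt^l,\qquad M_n=\bigoplus_kV(n,k)t^k.
\end{equation}

We now list the properties that characterize these objects. Let $R=\oplus_{l\ge0}R_l$ be a finitely generated graded domain of dimension $d+1$ with $R_0=\C$, and let $0\ne t\in R_1$. Let $M_n$, $n\in\Z^d$, be finitely generated graded $R$-modules with $M_m\subset M_n$ for $m\ge n$. Denote the unit vectors of $\Z^{d+1}$ by $e_0,\dots,e_d$. For $\nu=(\nu_0,n)\in\Z^{d+1}$ and $I\subset\{0,\dots,d\}$ put
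$$
 M_\nu=t^{\nu_0}M_n,\qquad M^I_\nu=M_\nu\Big/\sum_{i\in I}M_{\nu+e_i}.
$$
We call $(R,t,\{M_n\})$ {\it spectral data} if the following conditions hold.
\vskip2mm
\noindent{\bf S1}. $M_n$ is Cohen--Macaulay with Hilbert series $z^{|n|}w(z)/(1-z)^{d+1}$.
\vskip2mm
\noindent{\bf S2}. $M^I_\nu$ has Krull dimension at most $d+1-|I|$.
\vskip2mm
\noindent{\bf S3}. If $r\in R$ and $rM_n\subset tM_n$ for all $n$, then $r\in tR$.

\begin{theorem}\label{th-1}
The formulas (\ref{rees}) give a bijection between gauge classes of elliptic commutative rings without zero divisors in ${\rm Mat}(N,{\cal T}_d)$ and isomorphism classes of spectral data.
\end{theorem}

We call $X={\rm Proj}\,R$ the {\it spectral variety} and put $Y=\{t=0\}$, so that $X\setminus Y={\rm Spec}\,A$. The {\it rank} of $A$ is the rank of $M_n$. It equals the dimension of the space of common eigenfunctions at a very general point of $X$.

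\subsection{Non-singular spectral varieties}

An elliptic system has {\it order $l$} if $l_1=\dots=l_s=l$. We call a commutative ring {\it primitive} if it contains elliptic systems of two coprime orders.

Let $X$ be a non-singular projective variety of dimension $d$, $Y$ an effective ample divisor, $\cF$ a line bundle, and $D_{i,k}$, $1\le i\le d$, $k\in\Z$, effective divisors. Put
$$
 \cF_n=\cF\Big(\sum_{i=1}^d\sum_{k=0}^{n_i-1}(Y-D_{i,k})\Big).
$$
We impose two conditions for every $n\in\Z^d$.
\vskip2mm
\noindent{\bf D1}. Any $j$ of the divisors $Y,D_{1,n_1},\dots,D_{d,n_d}$ meet in codimension $\ge j$. In particular the $d+1$ divisors have no common point.
\vskip2mm
\noindent{\bf D2}. $H^p(\cF_n(kY))=0$ for $0<p<d$ and all $k$, and
$$
 \sum_kh^0(\cF_n(kY))z^k=w(z)/(1-z)^{d+1}.
$$
For $d=N=1$, D2 is the usual condition that $\cF_n(-Y)$ has no cohomology.

\begin{theorem}\label{th-2}
Gauge classes of primitive rings of rank one with non-singular spectral variety correspond bijectively to isomorphism classes of data $(X,Y,\cF,\{D_{i,k}\})$ satisfying D1 and D2. The matrix size is $N=Y^d$.
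\end{theorem}

The operators are recovered as follows. Choose $\psi_a(n)\in H^0(\cF_n(w_aY))$ which represent a basis of
$$
 \bigoplus_k H^0(\cF_n(kY))\Big/\Big(H^0(\cF_n(kY-Y))+\sum_iH^0(\cF_n(kY-D_{i,n_i}))\Big).
$$
Regard them as rational sections of $\cF$ and put $\Psi={}^t(\psi_1,\dots,\psi_N)$. For each regular function $\lambda$ on $X\setminus Y$ there is a unique operator $L$ with $L\Psi=\lambda\Psi$.

\subsection{Scalar operators}

A primitive scalar ring automatically has no zero divisors and has rank one (Lemma \ref{lem-deg}). For fixed $n$ the map $\sum c_mT^m\mapsto c_0(n)$ is a character of $A$, that is, a point $P_n\in X\setminus Y$. We say that $A$ is of {\it one-point type} if $c_0$ is not identically zero for any non-zero operator in $A$. Equivalently, the points $P_n$ are Zariski dense in $X$. For $d=1$ this means that the sequence $q_k$ of \cite{MM} takes infinitely many values.

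\begin{theorem}\label{th-3}
The spectral variety of a primitive scalar ring of one-point type is birational to $C_1^{(d_1)}\times\dots\times C_r^{(d_r)}$, where the $C_j$ are non-singular projective curves and $d_1+\dots+d_r=d$. Every such product occurs.
\end{theorem}

\begin{corollary}\label{cor}
An abelian variety is birational to the spectral variety of a primitive scalar ring of one-point type if and only if it is isomorphic to a product of Jacobians.
\end{corollary}

To write down the operators, take a curve $C$ of genus $g\ge1$. Let $\theta$ be its theta function, $E$ its prime form and $\omega$ the vector of normalized holomorphic differentials. Choose points $p$ and $q_{i,k}\ne p$ such that $q_{i,k}\ne q_{j,l}$ for $i\ne j$. Choose $\zeta\in\C^g$ such that $\theta(\zeta_n)\ne0$ for all $n$, where
$$
 \zeta_n=\zeta+\sum_{i=1}^d\sum_{k=0}^{n_i-1}\int_p^{q_{i,k}}\omega.
$$
The discrete Baker--Akhiezer function of the curve (cf.\ \cite{Kr,MM}) is
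$$
 \psi(n,Q)=\frac{\theta(\zeta_n+\int_p^Q\omega)}{\theta(\zeta+\int_p^Q\omega)}
 \prod_{i=1}^d\prod_{k=0}^{n_i-1}\frac{E(Q,q_{i,k})}{E(Q,p)}.
$$
We define two functions of $Q_1+\dots+Q_d\in C^{(d)}$:
$$
 \Psi^+(n)=\prod_{b=1}^d\psi(n,Q_b),\qquad
 \Psi^-(n)=\frac{\det\big(\psi(n+(a-1)e_1,Q_b)\big)_{a,b=1}^d}{\det\big(\psi((a-1)e_1,Q_b)\big)_{a,b=1}^d}.
$$
Put $X_q=q+C^{(d-1)}$. For a line bundle $\cM$ on $C$, let $\cM^+$ and $\cM^-$ be the line bundles on $C^{(d)}$ whose local sections are the symmetric and the antisymmetric sections of $\cM^{\boxtimes d}$. We say that $\cL(p)^+$ has {\it type} $+$ and $\cL(dp)^-$ has {\it type} $-$ when $\deg\cL=g-1$ and $H^0(\cL)=0$.

\begin{theorem}\label{th-4}
Let $d\ge2$.

\noindent{\rm(i)} Each function $\Psi^\pm$ is the common eigenfunction of a primitive scalar ring $A^\pm$ with $X=C^{(d)}$, $Y=X_p$ and $D_{i,k}=X_{q_{i,k}}$. This ring is of one-point type if and only if each sequence $(q_{i,k})_k$ takes infinitely many values.

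\noindent{\rm(ii)} Let $A$ be a primitive scalar ring of one-point type with non-singular spectral variety $X$. Then $X\cong C^{(d)}$ for a curve $C$ of some genus $g$, and $Y=X_p$ if $g\ge1$.

\noindent{\rm(iii)} If $g=0$ in {\rm(ii)}, then up to gauge the eigenfunction of $A$ is $\prod_i\prod_{k=0}^{n_i-1}\ell_{i,k}$, where the $\ell_{i,k}$ are affine linear functions on $\C^d$. If $g\ge1$, then every $\cF_n$ has type $+$ or $-$. If the type does not depend on $n$, then $A$ is gauge equivalent to some $A^+$ or $A^-$. The type can depend on $n$ only if $g=1$, or if $d=2$ and $C$ is hyperelliptic.
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem \ref{th-1}}

The coefficients of an operator at different points $n$ can be chosen independently. Therefore operators of order $\le l$ are exactly the linear maps of $V$ which send every $V(n,k)$ into $V(n,k+l)$.

Given commuting $L_1,\dots,L_s$, let the graded polynomial ring $S=\C[t,y_1,\dots,y_s]$ act on $M_n$ by $y_j=L_jt^{l_j}$. For the same reason, the system is elliptic if and only if
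\begin{equation}\label{ell}
 \mbox{$M_n$ is generated over $S$ in degrees $\le|n|+k_0$, with $k_0$ independent of $n$.}
\end{equation}

\begin{lemma}\label{lem-cm}
Let $A$ be a commutative ring, possibly with zero divisors, which contains the elliptic system $L_1,\dots,L_s$. Then $M_\nu^I$ is Cohen--Macaulay with Hilbert series
\begin{equation}\label{hilb}
 z^{|\nu|}w(z)/(1-z)^{d+1-|I|}.
\end{equation}
The ring $R$ acts faithfully on each $M_n$ and is finite over $S$.
\end{lemma}
{\it Proof.}
The module $M_\nu$ has the basis $\epsilon_{m,a}t^{|\mu|+w_a}$, where $\mu=(\mu_0,m)\ge\nu$. The elements with $\mu_i=\nu_i$ for all $i\in I$ form a basis of $M^I_\nu$. This gives (\ref{hilb}) and, for $j\notin I$, the exact sequence
\begin{equation}\label{seq}
 0\to M^I_{\nu+e_j}\to M^I_\nu\to M_\nu^{I\cup\{j\}}\to0.
\end{equation}

Let ${\mathfrak m}$ be the irrelevant ideal of $S$. We claim that there is a constant $c$ with
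\begin{equation}\label{bound}
 H^p_{\mathfrak m}(M^I_\nu)_k=0\quad\mbox{for all $p,I,\nu$ and all $k>|\nu|+c$}.
\end{equation}
For fixed $I$ the shifted modules $M^I_\nu(|\nu|)$ have the same Hilbert function. By (\ref{ell}) they are quotients of one graded free $S$-module of finite rank.

This free module has only finitely many monomial submodules with a given Hilbert function (cf.\ \cite{Macl}). Otherwise a diagonal argument gives a sequence of distinct ones which stabilizes in each degree. Its limit is finitely generated, so it lies in all late terms. It has the same Hilbert function as they do, so it equals them, which is a contradiction.

Graded Betti numbers do not decrease on passing to an initial submodule. Hence the degrees in the minimal free resolutions of the modules $M^I_\nu(|\nu|)$ are uniformly bounded, and (\ref{bound}) follows.

We prove the Cohen--Macaulay property by descending induction on $I$. For $|I|=d+1$ the module has finite length. Let $j\notin I$ and $p<d+1-|I|$. By the induction hypothesis $H^{p-1}_{\mathfrak m}(M^{I\cup\{j\}}_\mu)=0$ for all $\mu$. Thus (\ref{seq}) gives injections
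$$
 H^p_{\mathfrak m}(M^I_\nu)_k\hookrightarrow H^p_{\mathfrak m}(M^I_{\nu-ae_j})_k,\qquad a\ge0.
$$
For large $a$ the target vanishes by (\ref{bound}). So $M^I_\nu$ is Cohen--Macaulay.

Suppose that $r\in R$ annihilates $M_n$, and let $m\le n$. By (\ref{hilb}) the module $M_m/M_n$ has dimension $\le d$, and so has its quotient $rM_m$. A Cohen--Macaulay module has no non-zero submodule of smaller dimension. Hence $rM_m=0$ for all $m\le n$, and $r=0$. Thus $R$ embeds in the finite $S$-module ${\rm End}_S(M_n)$. $\Box$
\vskip2mm

If $A$ has no zero divisors, the finite dimensional algebra $A_0$ equals $\C$, and so $A_{-1}=0$. Lemma \ref{lem-cm} gives S1 and S2. Condition S3 holds because $Lt^lM_n\subset tM_n$ for all $n$ means that $L$ has order $\le l-1$.

Conversely, let spectral data be given. By S1 the modules are torsion free. We show by ascending induction on $I$ that $M^I_\nu$ is Cohen--Macaulay with Hilbert series (\ref{hilb}). Assume this for $I$, and let $j\notin I$. The source and the target of $M^I_{\nu+e_j}\to M^I_\nu$ have the same dimension and multiplicity. By S2 the cokernel has smaller dimension. Hence so has the kernel, which is therefore zero. Thus (\ref{seq}) is exact, and the depth lemma gives the assertion for $I\cup\{j\}$.

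For $I=\{0,\dots,d\}$ the Hilbert series is $z^{|\nu|}w(z)$. Put $V'=\bigcup_nM_n[t^{-1}]_0$. Choose $\psi_a(n)\in V'$ such that the elements $\psi_a(n)t^{|n|+w_a}$ lie in $M_n$ and represent a basis of $M_{(0,n)}^{\{0,\dots,d\}}$. By induction on $k-|\nu|$, the degree $k$ part of $M_\nu$ is spanned by the elements $\psi_a(m)t^{|\mu|+w_a}$, $\mu\ge\nu$, of that degree. By S1 their number equals its dimension, so they form a basis.

Therefore $\epsilon_{m,a}\mapsto\psi_a(m)$ identifies $V$ with $V'$, and $V(n,k)$ with $t^{-k}(M_n)_k$. The domain $A=R[t^{-1}]_0$ acts faithfully on $V'$, and $t^{-l}R_l$ acts by operators of order $\le l$. By S3 these are all the elements of $A$ of order $\le l$. So (\ref{rees}) returns the given data.

Each $M_n$ is free over a homogeneous system of parameters of $R$, and the degrees of a basis are determined by S1. Hence (\ref{ell}) holds whenever $R$ is finite over $S$. In particular $A$ is elliptic. Together with Lemma \ref{lem-cm} this shows that
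\begin{equation}\label{crit}
 \mbox{a system in $A$ is elliptic if and only if $R$ is finite over $S$.}
\end{equation}
Finally, an isomorphism between the data of two rings is a linear automorphism of $V$ which preserves every $V(n,k)$ and conjugates one ring into the other. This is exactly a gauge equivalence. $\Box$

\subsection{Proof of Theorem \ref{th-2}}

Let $A$ contain elliptic systems of coprime orders $l$ and $l'$. By Lemma \ref{lem-cm} the open sets $\{rr'\ne0\}$ with $r\in R_l$, $r'\in R_{l'}$ cover $X$. Over each of them $R$ acquires a unit of degree one. Hence $\cO_X(1)$ is invertible and $Y$ is an ample Cartier divisor. Let $\cG_n$ be the sheaf associated with $M_n$.

\begin{lemma}\label{lem-div}
Let $A$ be primitive of rank one, and let $U$ be the non-singular locus of $X$. Then the $\cG_n$ are invertible on $U$, and there are effective divisors $D_{i,k}$ on $U$ such that $\cG_{n+e_i}=\cG_n(-D_{i,n_i})$ on $U$.
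\end{lemma}
{\it Proof.}
A maximal Cohen--Macaulay module over a regular local ring is free. So on $U$ we have $\cG_{n+e_i}=\cG_n(-D_i(n))$ for effective divisors $D_i(n)$. Let $j\ne i$. By S2 the divisors $D_i(n)$ and $D_j(n)$ have no common component. From (\ref{rees}) we have $M_{n+e_i+e_j}=M_{n+e_i}\cap M_{n+e_j}$. Hence
$$
 \cG_{n+e_i+e_j}=\cG_n(-D_i(n)-D_j(n)),
$$
that is, $D_i(n+e_j)=D_i(n)$. $\Box$
\vskip2mm

Suppose that $U=X$ and put $\cF=\cG_0$. Then $\cF_n=\cG_n(|n|Y)$, and S2 becomes D1. By the relation between local cohomology and sheaf cohomology, S1 says that $M_n=\oplus_kH^0(\cG_n(kY))$ and that D2 holds. A function in $H^0(\cO(lY))\subset A$ then acts with order $\le l$, so $R=\oplus_lH^0(\cO(lY))$. Thus $(X,Y,\cF,\{D_{i,k}\})$ determines the spectral data.

Conversely, given D1 and D2, the same formulas define $R$ and $M_n$ satisfying S1 and S2. Condition S3 holds because $\cF(kY)$ is globally generated for large $k$. The system $|lY|$ has no base points for all large $l$, so the ring is primitive by (\ref{crit}). Finally, the leading terms of (\ref{hilb}) give
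\begin{equation}\label{int}
 Y^{d-|I|}\cdot\prod_{i\in I}D_{i,n_i}=N,\qquad I\subset\{1,\dots,d\}.
\end{equation}
This proves the theorem. $\Box$

\subsection{Proof of Theorem \ref{th-3}}

Degrees of subvarieties are taken with respect to $Y$.

\begin{lemma}\label{lem-deg}
A primitive scalar ring has no zero divisors and has rank one, and $Y^d=1$. For $I\subset\{1,\dots,d\}$ the subscheme $\bigcap_{i\in I}D_{i,n_i}$ of $U$ is either empty, or integral of dimension $d-|I|$ with closure of degree one. For $|I|=d$ it equals $\{P_n\}\cap U$.
\end{lemma}
{\it Proof.}
The proof that $Y$ is ample and Cartier used only Lemma \ref{lem-cm}. Put $M=M^I_{(0,n)}$. By that lemma all associated primes ${\mathfrak p}$ of $M$ define subvarieties of dimension $d-|I|$, and
$$
 \sum_{\mathfrak p}{\rm length}(M_{\mathfrak p})\deg{\mathfrak p}=1.
$$
Each degree is a positive integer. So there is only one such prime ${\mathfrak p}$, it has degree one, and $M$ is torsion free of rank one over $R/{\mathfrak p}$.

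For $I=\emptyset$ the module is faithful, so ${\mathfrak p}=0$. This is the first assertion. By Lemma \ref{lem-div}, on $U$ the sheaf of $M$ is locally the structure sheaf of $\bigcap_{i\in I}D_{i,n_i}$, which gives the second. For $|I|=d$ we have $M=\epsilon_nt^{|n|}\C[t]$, and $A$ acts on it through the character $P_n$. $\Box$
\vskip2mm

Let $U$ be a non-singular variety of dimension $d$. For $1\le i\le d$ let $C_i$ be a non-singular projective curve and $C_i^0\subset C_i$ a dense open set. Let $Z_i\subset C_i^0\times U$ be a flat family of pairwise distinct effective divisors $Z_i(s)$. We call $(Z_1,\dots,Z_d)$ a {\it web} if the following conditions hold.
\vskip2mm
\noindent{\bf W1}. For general $u\in\prod C_i$ and every $I$, the scheme $\bigcap_{i\in I}Z_i(u_i)$ is integral of dimension $d-|I|$.
\vskip2mm
\noindent{\bf W2}. The rational map $f(u)=\bigcap_{i=1}^dZ_i(u_i)$ from $\prod C_i$ to $U$ is dominant.

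\begin{lemma}\label{lem-web}
For a primitive scalar ring of one-point type, $U$ carries a web. The closures of the intersections in W1 have degree one.
\end{lemma}
{\it Proof.}
Integral subvarieties of $X$ of given dimension and degree form a bounded family \cite{Gr}. So those of dimension $d-1$ and degree one which meet $U$ are the points of an open subscheme of finite type $H$ of the Hilbert scheme. Let $Z(h)$ be the divisor on $U$ corresponding to $h\in H$.

Let ${\cal D}_i\subset H$ be the set of non-empty divisors $D_{i,k}$. Its closure has finitely many irreducible components. We choose one component $H_i$ for each $i$, so that the points $P_n\in U$ with $D_{i,n_i}\in H_i$ for all $i$ are still dense in $X$. The set ${\cal D}=\prod({\cal D}_i\cap H_i)$ is dense in $\prod H_i$. Since the $n_i$ can be chosen independently, Lemma \ref{lem-deg} applies to every point of ${\cal D}$.

Consider
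$$
 W=\{(h,P)\ |\ P\in Z(h_i)\mbox{ for all }i\}\subset\prod H_i\times U.
$$
It is locally given by $d$ equations, and its fibre over a point of ${\cal D}$ is empty or one reduced point. By the Jacobian criterion these fibres lie in the open set $W^0$ where $W\to\prod H_i$ is \'etale. As ${\cal D}$ is dense, $W^0$ is irreducible and birational to $\prod H_i$. By the choice of the $H_i$ it dominates $U$. We obtain a dominant rational map $f$ from $\prod H_i$ to $U$.

The condition that $\bigcap_{i\in I}Z(h_i)$ is integral of dimension $d-|I|$, with closure of degree one, is constructible. It holds at the points of ${\cal D}$ in the image of $W^0$, hence for general $h$.

At a general $h$ the differential $df$ is surjective. It maps $T_{h_i}H_i$ into the tangent line of the curve $\bigcap_{j\ne i}Z(h_j)$. So there are vectors $v_i\in T_{h_i}H_i$ whose images form a basis. Curves $C_i^0\subset H_i$ through $h_i$ tangent to $v_i$ give the web. $\Box$

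\begin{proposition}\label{prop}
A variety which carries a web is birational to a product of symmetric powers of curves.
\end{proposition}
{\it Proof.}
Let $K\subset\C$ be a countable algebraically closed field over which the web is defined. Generic points are taken over $K$ unless another field is named. Let $u$ be generic and $P=f(u)$. By W2, $u$ is algebraic over $K(P)$. So $P$ is a generic point of $\bigcap_{i\in I}Z_i(u_i)$ over the algebraic closure of $K(u_i:i\in I)$. Let $K_i$ be the algebraic closure of $K(u_j:j\ne i)$, and put
$$
 E_i=\{s\in C_i^0\ |\ P\in Z_i(s)\},\qquad \Gamma_i=\bigcap_{j\ne i}Z_j(u_j).
$$
The variety $Z_i$ is irreducible of dimension $d$, so $(s,P)$ is a generic point of it for every $s\in E_i$. Thus $E_i$ is the set of conjugates of $u_i$ over $K(P)$, and its points are generic on $C_i$. We note that
\begin{equation}\label{same}
 \mbox{if $s\in E_i$ is algebraic over $K(u_j)$, then $Z_i(s)=Z_j(u_j)$.}
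\end{equation}
Indeed, both divisors are integral and the first contains the generic point $P$ of the second.

Call the index $i$ {\it rational} or {\it irrational} according as the curve $\Gamma_i$ has geometric genus zero or positive.
\vskip2mm

\noindent{\it Step 1. Let $i$ be irrational. Then the restriction $f_i:C_i\dashrightarrow\Gamma_i$ of $f$ is birational, and every point of $E_i\setminus\{u_i\}$ is defined over $K_i$.}

Regard $f_i$ as a morphism to the non-singular projective model of $\Gamma_i$, which embeds in its Jacobian. Then $f_i(s)=f_i(s')$ if and only if $s-s'$ lies in the kernel of the induced map of Jacobians. Torsion points are dense in this kernel, so it is defined over $K$. Hence every $s\in f_i^{-1}(P)$ is algebraic over $K(u_i)$. Such an $s$ is generic over $K_i$ and lies in $E_i$. By (\ref{same}) we have $Z_i(s)=Z_i(u_i)$, so $s=u_i$. Thus $f_i$ is birational. If $s\in E_i$ is not defined over $K_i$, then $f_i(s)=P$, and so $s=u_i$.
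\vskip2mm

\noindent{\it Step 2. Let $i$ be irrational, let $j\ne i$, and suppose that $s\in E_i$ is not defined over $K_j$ and $s\neq u_i$. Then $j$ is irrational and $s=\sigma(u_j)$ for an isomorphism $\sigma:C_j\to C_i$ defined over $K'=K_i\cap K_j$. Moreover $\sigma^{-1}(u_i)\in E_j$.}

The field $K'$ is the algebraic closure of $K(u_l:l\ne i,j)$. Let $\Sigma=\bigcap_{l\ne i,j}Z_l(u_l)$. The point $s$ is generic over $K'$, so $\Sigma\cap Z_i(s)$ is an integral curve by W1. By Step 1 this curve is defined over $K_i$. It contains the generic point $P$ of $\Gamma_i$. Therefore
\begin{equation}\label{curves}
 \Sigma\cap Z_i(s)=\Gamma_i=\Sigma\cap Z_j(u_j).
\end{equation}
The points $s$ and $u_i$ are conjugate over $K'$. So $\Gamma_j=\Sigma\cap Z_i(u_i)$ has the same genus as $\Gamma_i$, and $j$ is irrational.

A point $y\in C_i$ generic over $K'$ is determined by the curve $\Sigma\cap Z_i(y)$. To see this, intersect the curve with a further generic member of $Z_j$ and use the birationality in Step 1. The same holds with $i$ and $j$ exchanged. By (\ref{curves}), an automorphism of $\C$ over $K'$ therefore fixes $s$ if and only if it fixes $u_j$. So $K'(s)=K'(u_j)$, which gives $\sigma$. By conjugation, $\Sigma\cap Z_i(\sigma(y))=\Sigma\cap Z_j(y)$ for every $y$ generic over $K'$. Taking $y=\sigma^{-1}(u_i)$ gives the last assertion.
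\vskip2mm

\noindent{\it Step 3. The isomorphism $\sigma$ is defined over $K$.}

In genus $\ge2$ there are only finitely many isomorphisms, so we may assume that the genus is one. Every isomorphism is then a translate of one defined over $K$. After identifying $C_j$ with $C_i$ over $K$, we have $s=u_j+c'$ with $c'$ defined over $K'$.

Suppose that $c'$ is not defined over $K$. Then for some $l\ne i,j$ neither $c'$ nor $s$ is defined over $K_l$. We apply Step 2 to $l$ as well and identify $C_l$ with $C_i$ in the same way. The point $c=s-u_j-u_l$ is then defined over $K_i\cap K_j\cap K_l$. By Step 2,
$$
 v_j=u_i-u_l-c\in E_j,\qquad v_l=u_i-u_j-c\in E_l.
$$
Replace $u_j,u_l$ by $v_j,v_l$ in $u$. The new point $u'$ is generic and $f(u')=P$. However, the point
$$
 s=2u_i-v_j-v_l-c\in E_i\setminus\{u_i\}
$$
is not algebraic over the coordinates of $u'$ other than $u_i$. This contradicts Step 1 for $u'$.
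\vskip2mm

By Steps 2 and 3 and (\ref{same}), if $i$ is irrational, then every divisor $Z_i(s)$ with $s\in E_i$ equals $Z_j(u_j)$ for some irrational $j$. Divide the irrational indices into {\it blocks}: two indices lie in the same block if their families have the same general members. Identify the curves of a block $B$ with one curve $C_B$ accordingly. Then $E_i=\{u_j\ |\ j\in B\}$ for $i\in B$. We obtain a dominant rational map
\begin{equation}\label{pi}
 \pi:U\dashrightarrow\prod_BC_B^{(|B|)},\qquad \pi(f(u))=\Big(\sum_{j\in B}u_j\Big)_B.
\end{equation}

\noindent{\it Step 4. The generic fibre of $\pi$ is rational over the function field of the base.}

Let $J$ be the set of rational indices. Choose a non-singular projective model $\tilde U$ over $K$ on which $\pi$ and the maps
$$
 \pi_j:P\mapsto\sum_{s\in E_j}s\in C_j^{(|E_j|)},\qquad j\in J,
$$
are morphisms. Let $\Phi$ be the fibre of $\pi$ through $P$. The points of $\Phi$ which are generic on $U$ are dense in $\Phi$, and they lie on $Z_i(u_i)$ for all $i\notin J$. So $\Phi$ is irreducible and birational to $\bigcap_{i\notin J}Z_i(u_i)$. It is dominated by $\prod_{j\in J}C_j$, and the general coordinate curves go to rational curves. Hence the Albanese map of $\Phi$ is constant and ${\rm Pic}^0(\Phi)=0$.

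Put $\tilde Z_j(s)=\pi_j^*X_s$. These divisors have no common point, and they agree with $Z_j(s)$ on a fixed dense open set. Their line bundles restrict to one line bundle ${\cal N}_j$ on $\Phi$, which is therefore globally generated. Taking $s$ in $C_j(K)$, we see that ${\cal N}_j$ is defined over $K(\pi(P))$. The intersection of general divisors $\tilde Z_j(s_j)$, $j\in J$, avoids any given proper closed subset of $\Phi$. So by W1 the intersection number of the ${\cal N}_j$ is one.

Choose general sections $a_j,b_j$ of ${\cal N}_j$ over the infinite field $K(\pi(P))$. The $a_j$ vanish transversally at a single point, where no $b_j$ vanishes. The same is then true of $a_j-\lambda_jb_j$ for general $\lambda_j$. Hence $(a_j/b_j)_{j\in J}$ is a birational map from $\Phi$ to an affine space.

Thus $U$ is birational to $\prod_BC_B^{(|B|)}\times\PP^{|J|}$. The last factor is a symmetric power of $\PP^1$. $\Box$
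\vskip2mm

Lemma \ref{lem-web} and Proposition \ref{prop} give the first assertion of Theorem \ref{th-3}. For the second, the proof of Theorem \ref{th-4}(i) below gives a ring for each $C_j^{(d_j)}$, and it applies to $d_j=1$ and to genus zero as well. Take the tensor product of these rings, acting in disjoint sets of variables. The union of elliptic systems of order $l$ in the factors is an elliptic system of order $l$, and such systems exist for all large $l$. The map $L\mapsto c_0$ is a tensor product of injective maps. So the product ring is primitive and of one-point type. $\Box$
\vskip2mm

Corollary \ref{cor} follows, since the Albanese variety of $\prod C_j^{(d_j)}$ is the product of the Jacobians, and $C^{(g)}$ is birational to the Jacobian of $C$.

\subsection{Proof of Theorem \ref{th-4}}

We use standard facts on symmetric powers \cite{Mac,ACGH}. The bundles $\cM^\pm$ are also used in \cite{AK} to construct Ulrich sheaves on secant varieties. The divisor $X_q$ is ample, $\cM^\pm(X_q)=\cM(q)^\pm$, and the K\"unneth formula gives
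\begin{equation}\label{kun}
\begin{split}
 H^r(\cM^+)&=S^{d-r}H^0(\cM)\otimes\Lambda^rH^1(\cM),\\
 H^r(\cM^-)&=\Lambda^{d-r}H^0(\cM)\otimes S^rH^1(\cM).
\end{split}
\end{equation}

\noindent(i) Let $\cL$ have degree $g-1$ and put $\cL_n=\cL(\sum_i\sum_{k=0}^{n_i-1}(p-q_{i,k}))$. Suppose that $H^0(\cL_n)=0$ for all $n$, as is the case for very general $\cL$. Then $\cL_n(kp)$ has no $H^0$ for $k\le0$. For $k\ge0$ it has no $H^1$ and has $h^0=k$. By (\ref{kun}) both $\cF_n=\cL_n(p)^+$ and $\cF_n=\cL_n(dp)^-$ satisfy D2 with $w(z)=1$. Condition D1 holds because $p,q_{1,n_1},\dots,q_{d,n_d}$ are distinct. Theorem \ref{th-2} gives the rings $A^\pm$. Here $P_n=\sum_iq_{i,n_i}$, which gives the criterion for one-point type.

For $g\ge1$, Riemann's theorem gives $\zeta$ such that $\cL(p)$ is the bundle of the zero divisor of $\theta(\zeta+\int_p^Q\omega)$. The condition $H^0(\cL_n)=0$ becomes $\theta(\zeta_n)\ne0$, and $\psi(n,Q)$ spans $H^0(\cL_n(p))$. The functions $\psi(n+ae_1,Q)$, $0\le a<d$, have different orders at $p$, so they form a basis of $H^0(\cL_n(dp))$. Hence, up to a factor independent of $n$, $\Psi^\pm(n)$ spans $H^0(\cF_n)$.
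\vskip2mm

\noindent(ii) Take the web of Lemma \ref{lem-web} on $U=X$ and extend each family to all of $C_i$. Every member has degree one, so it is prime. By the Hodge index theorem $Z_i^2\cdot Y^{d-2}\le1$, with equality only if $Z_i\equiv Y$. If $Z_i\not\equiv Y$, distinct members are therefore disjoint. In that case the projection $Z_i\to X$ is finite and birational, hence an isomorphism, and the $Z_i(s)$ are the fibres of a morphism $\rho_i:X\to C_i$.

We first reduce to the case where $Z_i\equiv Y$ for all $i$. Suppose that $Z_1\not\equiv Y$, and put $\Sigma=\bigcap_{l\ge3}Z_l(u_l)$ with $u$ general.

Assume also that $Z_2\not\equiv Y$. Then $(\rho_1,\rho_2):\Sigma\to C_1\times C_2$ is birational. Each fibre of $\rho_1|_\Sigma$ has degree one, so it is irreducible, and it has intersection number one with $Z_2$. Hence no curve is contracted and $\Sigma\cong C_1\times C_2$. But self-intersection numbers on a product of curves are even, while $Y^2\cdot\Sigma=1$. So $Z_2\equiv Y$, and likewise $Z_j\equiv Y$ for all $j\ge2$.

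We claim that $(Z_2,Z_2,Z_3,\dots,Z_d)$ is a web. Two general curves $\Gamma(s)=\Sigma\cap Z_2(s)$ and $\Gamma(s')$ are distinct, so $d$ general members of these families have finite intersection. They are ample, so all partial intersections are proper. These intersections are Cohen--Macaulay of degree one, hence integral. This is W1.

If W2 fails, the point $\Gamma(s)\cap\Gamma(s')$ does not move with $s'$. Then all general $\Gamma(s')$ pass through one point $b$. The closure of this family of curves covers $\Sigma$. Each member of the closure contains $b$, has degree one and has intersection number one with $Z_1$. So it is irreducible and meets the fibre of $\rho_1|_\Sigma$ through $b$ only at $b$. The other points of that fibre are then not covered, a contradiction. This proves the claim.

We may thus assume that all $Z_i\equiv Y$. If all indices are rational, $X$ is rational, and so the $Z_i$ are linearly equivalent to $Y$. By W2 the divisors $Y,Z_1(u_1),\dots,Z_d(u_d)$ have no common point. They define a finite morphism $X\to\PP^d$ of degree one, which is an isomorphism.

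Otherwise let $B$ be a block. By (\ref{pi}) we have a non-constant morphism from $X$ to the Jacobian of $C_B$, which contracts $\Gamma_j$ for $j\notin B$. But $\Gamma_j\equiv Y^{d-1}$ cannot be contracted, because $Y$ is ample. So $B=\{1,\dots,d\}$, and there is a single family $Z(s)$, $s\in C$. It has no base point, since $f$ would be constant otherwise. Hence $Z\to X$ is finite and flat, and it defines a birational morphism $\pi:X\to C^{(d)}$ with $\pi^*X_s=Z(s)$. As $Z(s)$ is ample, $\pi$ is finite, hence an isomorphism. Also $Y\equiv X_s$.

The group $H^2(C^{(d)},\Z)$ is torsion free, and $\cM\mapsto\cM^+$ identifies ${\rm Pic}^0(C)$ with ${\rm Pic}^0(C^{(d)})$. So by (\ref{kun}), for $g\ge1$ every effective divisor numerically equivalent to $X_s$ has the form $X_q$. In particular $Y=X_p$.
\vskip2mm

\noindent(iii) For $g=0$, the $D_{i,k}$ are hyperplanes by (\ref{int}), and $\cF=\cO$ by D2. This gives the stated eigenfunction.

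Let $g\ge1$ and let $\eta$ be the class of $X_q$. For $d\ge2$ we have
$$
 H^2(C^{(d)},\Z)=\Z\eta\oplus H^2(J(C),\Z).
$$
The N\'eron--Severi group of $J(C)$ consists of the classes $\alpha_\phi$ of the Rosati symmetric endomorphisms $\phi$. The eigenvalues $\phi_1,\dots,\phi_g$ of $\phi$ on the tangent space are real. Put $\beta_\phi=\alpha_\phi-(\sum\phi_j)\eta$. We have $c_1(\cM^+)=(\deg\cM)\eta$ and $c_1(\cM^-)=c_1(\cM^+)-\delta$, where $\delta=(d-1)\eta-\beta_1$ is half the class of the diagonal. On $C^{(2)}$ the canonical class is $(2g-3)\eta+\beta_1$, and $2\chi(\cO)=(g-1)(g-2)$. Poincar\'e's formula gives there
$$
 \eta^2=1,\quad \eta\beta_\phi=0,\quad \beta_\phi^2=-\sum\phi_j^2,\quad \beta_\phi\beta_1=-\sum\phi_j.
$$

Write $c_1(\cF_n)=b\eta+\beta_\phi$, and restrict $\cF_n$ to the intersection $C^{(2)}$ of $d-2$ general divisors $X_q$. By D2 the restriction has Hilbert polynomial $(k+1)(k+2)/2$. The Riemann--Roch theorem gives
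$$
 (k+1)(k+2)=(g-1)(g-2)+(b+k)(b+k-2g+3)-\sum(\phi_j^2-\phi_j).
$$
Hence $b=g$ and $\sum(2\phi_j-1)^2=g$. On the other hand $\prod(2\phi_j-1)^2$ is the determinant of $2\phi-1$ on $H_1(C,\Z)$. It is an odd integer, so it is at least one. By the inequality of arithmetic and geometric means, $(2\phi_j-1)^2=1$ for all $j$. Thus $\phi$ is a symmetric idempotent. A Jacobian is indecomposable as a principally polarized abelian variety, so $\phi=0$ or $\phi=1$.

It follows that $\cF_n=\cL_n(p)^+$ or $\cF_n=\cL_n(dp)^-$ for some $\cL_n$ of degree $g-1$. If $H^0(\cL_n)\ne0$, then $H^1(\cL_n)\ne0$. By (\ref{kun}) both $H^1(\cL_n^+)$ and $H^{d-1}(\cL_n^-)$ are then non-zero, contrary to D2. So $\cF_n$ has type $+$ or $-$. If the type is constant, then $D_{i,k}\equiv Y$. Hence $D_{i,k}=X_{q_{i,k}}$, and the data are those of (i).

Finally let $g\ge2$, and suppose that the type changes from $n$ to $n+e_i$. Put $D=D_{i,n_i}$. If the change is from $+$ to $-$, then $D\equiv\eta-\beta_1$. On a general $C^{(2)}$ this divisor has intersection number $2-2g<0$ with the diagonal, so it contains the diagonal. This is impossible, since $D$ has degree one and the diagonal has degree two. If the change is from $-$ to $+$, then $D\equiv d\eta-\delta$. So $\cO(D)=\cM^-$ with $\deg\cM=d$, and $h^0(\cM)\ge d$ by (\ref{kun}). For $g\ge2$ this forces $d=2$ and $C$ hyperelliptic. $\Box$

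\section{Examples of commuting operators}

\subsection{Matrix operators: abelian varieties and hypersurfaces}

Let $(X,\Theta)$ be a principally polarized abelian variety of dimension $d$. Put $Y=\Theta$ and $D_{i,k}=\Theta+h_{i,k}$, and let $\cF\in{\rm Pic}^0(X)$. For very general $h_{i,k}$ and $\cF$, conditions D1 and D2 hold with
$$
 w(z)=(1-z)^{d+1}\sum_{k\ge1}k^dz^k,\qquad N=d!.
$$
The operators of \cite{MN} correspond to the constant steps $h_{i,k}=h_ie_i$.

Theorem \ref{th-2} gives a converse. If a primitive ring of rank one has an abelian spectral variety, then $N=Y^d$ is divisible by $d!$. If $N=d!$ and $\Theta$ generates the N\'eron--Severi group, then by (\ref{int}) the divisors $Y$ and $D_{i,k}$ are translates of $\Theta$. Moreover $\cF$ lies in ${\rm Pic}^0(X)$ up to a multiple of $Y$.

Theorem \ref{th-3} has no analogue for matrices of arbitrary size. Let $R$ be the homogeneous coordinate ring of an irreducible hypersurface of degree $N$ in $\PP^{d+1}$. Let $t$ and $\ell_{i,k}$ be very general linear forms. Then the modules $M_n=R\prod_i\prod_{k=0}^{n_i-1}\ell_{i,k}$ are spectral data with $w_a=a-1$. So every birational type occurs.

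\subsection{Scalar operators of order two}

Let $d=2$, let $C$ be elliptic or hyperelliptic, and let $\lambda$ be a function on $C$ whose only pole is a double pole at $p$. Choose a local parameter $y$ with $\lambda=y^{-2}$, and multiply $\psi$ by a function of $n$ so that
$$
 \psi(n,Q)=y^{-|n|}\big(1+\xi(n)y+O(y^2)\big).
$$
Put
$$
 \lambda_i=\lambda(q_{i,n_i}),\qquad a_i=\xi(n)-\xi(n+2e_i),\qquad c=\xi(n)-\xi(n+e_1+e_2).
$$
Since $H^0(\cL_{n+e_i})=0$, comparison of the expansions at $p$ gives
$$
 (\lambda-\lambda_i)\psi=T_i^2\psi+a_iT_i\psi=T_1T_2\psi+cT_i\psi.
$$
We have $c\ne a_i$, since otherwise $T_i^2\psi=T_1T_2\psi$ would be a section of $\cL_{n+e_i+e_1+e_2}$. Multiplying the values at $Q_1$ and $Q_2$, we find that the operators
$$
 B_i=\frac{cT_i^2-a_iT_1T_2}{c-a_i}+a_ic\,T_i
$$
satisfy $B_i\Psi^+=(\lambda(Q_1)-\lambda_i)(\lambda(Q_2)-\lambda_i)\Psi^+$. Here and below all coefficients stand on the left. Therefore the operators
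$$
 L_1=\frac{B_1-B_2}{\lambda_2-\lambda_1}+\lambda_1+\lambda_2,\qquad
 L_2=\frac{\lambda_2B_1-\lambda_1B_2}{\lambda_2-\lambda_1}+\lambda_1\lambda_2
$$
belong to $A^+$ and commute. Their eigenvalues are $\lambda(Q_1)+\lambda(Q_2)$ and $\lambda(Q_1)\lambda(Q_2)$. For $g=2$ the spectral surface is the Jacobian blown up at one point. Thus scalar operators give the same field of abelian functions as the $2\times2$ matrix operators of \cite{MN}.

\subsection{Periodic operators}

We show that Theorem \ref{th-3} fails without the assumption of one-point type. Let $\Lambda=\{n\in\Z^2\ |\ n_1+2n_2\in3\Z\}$, and let $L$ be a general $\Lambda$-periodic scalar operator of order four. Let $A$ be generated by $L$ and the $T^m$ with $m\in\Lambda$, $m\ge0$.

The group $G$ of cube roots of unity $\varepsilon$ acts by $(z_0,z_1,z_2)\mapsto(z_0,\varepsilon z_1,\varepsilon^2z_2)$. On Bloch functions $L$ acts by a $3\times3$ matrix $\hat L(z)$. After homogenization, its $(a,b)$ entry is a general quartic form of weight $b-a$ under $G$. Let $\tilde X$ be the surface $\det(\lambda-\hat L(z))=0$ in the total space of $\cO_{\PP^2}(4)$.

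At the three fixed points of $G$ the eigenvalues of $\hat L$ are distinct and non-zero. At any other point $\hat L(z)$ takes all values as $L$ varies. Matrices of corank at least two have codimension four, so $\tilde X$ is non-singular by generic smoothness. The direct image of $\cO_{\tilde X}$ on $\PP^2$ is $\cO\oplus\cO(-4)\oplus\cO(-8)$. Hence $\tilde X$ is connected, $H^1(\cO_{\tilde X})=0$ and $H^2(\cO_{\tilde X})^G\ne0$.

The system $\{T_1^3,T_2^3\}$ is elliptic. So is $\{L,T_1^2T_2^2\}$. Indeed, by the Cayley--Hamilton theorem $L$ divides the constant coefficient operator $\det\hat L$, whose symbol has no non-trivial zero in common with $z_1z_2$. Thus $A$ is primitive.

Its spectral surface is birational to $\tilde X/G$, which has quotient singularities. A non-singular model therefore has irregularity zero and positive geometric genus. A product of symmetric powers of curves with irregularity zero is rational. So this spectral surface is not birational to such a product.

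\end{document}
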